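\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{pf}[1][Proof]{\noindent{\bf #1. }\ignorespaces}{\hfill$\Box$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Two coincident points on cylinders]{A short proof of the coincident point theorem for cylindrical frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the deletion-contraction theorem of Jackson, Kaszanitzky and Nixon for frameworks on concentric cylinders in which two vertices coincide. We show that the coincidence causes no loss of rank as long as some infinitesimal flex gives the two vertices different velocities. We then deduce their theorem, their rank formula and their count characterisation of independence.
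\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ consists of a graph $G=(V,E)$ and a position $p(w)$ for each vertex $w$. It is \emph{rigid} if its edge lengths locally determine all distances between its vertices. The graphs whose generic frameworks are rigid were described by Pollaczek-Geiringer \cite{PG} and Laman \cite{La} for the plane, and by Nixon, Owen and Power \cite{NOP} when the vertices are confined to concentric cylinders in $\RR^3$.

We consider frameworks which are generic except that two vertices $u,v$ occupy the same point, and call $G$ \emph{$uv$-rigid} if these frameworks are infinitesimally rigid. Write $G-uv$ for $G$ without the edge $uv$, should there be one, and $G/uv$ for the simple graph obtained by identifying $u$ with $v$. Fekete, Jord\'an and Kaszanitzky \cite{FJK} expressed $uv$-rigidity in the plane in terms of these two graphs. Jackson, Kaszanitzky and Nixon did the same for cylinders, and applied the result to vertex splitting in globally rigid frameworks.

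\begin{theorem}\cite{JKN}\label{thm:main}
Let $\Y$ be a family of concentric cylinders and let $u,v$ be distinct vertices of a graph $G$. Then $G$ is $uv$-rigid on $\Y$ if and only if both $G-uv$ and $G/uv$ are rigid on $\Y$.
\end{theorem}

The proof in \cite{JKN} first builds a count matroid by uncrossing families of vertex sets. It then identifies this with the rigidity matroid by an induction with six cases, using 0- and 1-extensions, 4-cycle contractions and contractions of rigid subgraphs. Later work follows the same plan: Guler and Jackson \cite{GJ} construct a count matroid for three coincident points in the plane, and Dewar, Hewetson and Nixon \cite{DHN} reuse the combinatorics of \cite{JKN} for normed planes.

Our proof needs one $3\times3$ determinant and one reduction step. If every infinitesimal flex gives $u$ and $v$ the same velocity, then the flexes are just those of $G/uv$. Otherwise we show that the rank is that of a generic realisation of $G-uv$. Two things make the induction short. First, a flex which separates $u$ from $v$ survives the reduction, so there is no count involving $u$ and $v$ to maintain. Second, we allow auxiliary edges with generic directions. These may be parallel to other edges, so copies of $K_4$ need no special treatment.

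Some of the ingredients are old. The auxiliary edges are those of the $2$-frames of Whiteley \cite{Wh}, and the reduction is the Henneberg move for multigraphs familiar from body-bar frameworks \cite{Tay}. Nixon and Power \cite{NP} use two kinds of edges on the cylinder to model two notions of distance. The comparison with the flexes of $G/uv$ gives the necessary conditions in \cite{FJK,JKN}, and the relative velocity of coincident vertices also plays a role in Cruickshank's recent work on vertex splitting \cite{Cr}. As far as we know, the induction in Theorem \ref{thm:key} is new.

Section \ref{sec:cyl} sets up the rigidity matrix. Section \ref{sec:mixed} contains the induction. In Section \ref{sec:char} we deduce Theorem \ref{thm:main}, together with the rank formula and the count characterisation of \cite{JKN}. Section \ref{sec:remarks} discusses the plane and other surfaces. Graphs are finite, and are simple unless they are called mixed.

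\section{Frameworks on cylinders}\label{sec:cyl}

Let $\Y$ be the union of the cylinders $x^2+y^2=\rho_j$, for arbitrary positive reals $\rho_1,\dots,\rho_N$, and put $K=\mathbb{Q}(\rho_1,\dots,\rho_N)$. A framework $(G,p)$ on $\Y$ has $p:V\to\Y$. It is \emph{generic} if $K(p)$ has transcendence degree $2|V|$ over $K$. It is \emph{rigid} if every sufficiently close framework on $\Y$ with the same edge lengths has the same distances between all pairs of vertices.

A tangent vector to $\Y$ at $q=(x,y,z)$ can be written uniquely as $s=\alpha(-y,x,0)+\beta(0,0,1)$, and we record it as $m=(\alpha,\beta)\in\RR^2$. If $s'$ is a tangent vector at $q'=(x',y',z')$, recorded as $m'$, then direct expansion gives
\[
(q-q')\cdot(s-s')=\delta(q,q')\cdot(m-m'),\quad\text{where }\ \delta(q,q')=(x'y-xy',\,z-z').
\]
Accordingly, the \emph{direction at $a$} of an edge $ab$ is $\delta(p(a),p(b))$. The \emph{rigidity matrix} $R(G,p)$ has a row for each edge and two columns for each vertex. The row of $ab$ contains its direction at $a$ in the columns of $a$, the negative of this vector in the columns of $b$, and zeros elsewhere. Its kernel is the space of infinitesimal flexes $m:V\to\RR^2$, which we simply call \emph{flexes}. The constant maps are always flexes; they are the infinitesimal isometries of $\Y$. (The matrix in \cite{JKN,NOP} has $|V|$ further rows which impose tangency. Our coordinates eliminate them.)

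Our proof of Theorem \ref{thm:main} quotes only the following equivalence of rigidity and infinitesimal rigidity, which translates the word `rigid' into a statement about rank.

\begin{theorem}\cite{NOP}\label{thm:inf}
A generic framework $(G,p)$ on $\Y$ is rigid if and only if $\rank R(G,p)=2|V|-2$ or $G$ is a complete graph with at most three vertices.
\end{theorem}

Let $i_G(X)$ be the number of edges induced by $X\subseteq V$. We call $G$ \emph{sparse} if $i_G(X)\leq2|X|-2$ for all nonempty $X\subseteq V$, and call $X$ \emph{tight} if equality holds. Let $r(G)$ be the largest number of edges in a sparse subgraph of $G$. Since constant maps are flexes of every subframework, the edges of any independent set of rows form a sparse graph. Thus
\begin{equation}\label{eq:maxwell}
\rank R(G,p)\leq r(G)\quad\text{for every }p.
\end{equation}
In a sparse graph, the union of two intersecting tight sets $X,Y$ is tight, because
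\[
i_G(X\cup Y)\geq i_G(X)+i_G(Y)-i_G(X\cap Y)\geq 2|X\cup Y|-2.
\]
Adding an edge $ab$ to a sparse graph destroys sparsity exactly when some tight set contains $a$ and $b$. These definitions and facts apply equally when parallel edges are present.

\subsection{Coincident realisations}

For distinct $u,v\in V$, a realisation $p$ is \emph{$uv$-coincident} if $p(u)=p(v)$, and \emph{generic $uv$-coincident} if in addition $p|_{V-u}$ is generic. We write $r_{uv}(G)$ for the rank of $R(G,p)$ at such a realisation. Theorem \ref{thm:rank} will show that this number depends neither on $p$ nor on $\Y$. As in \cite{JKN}, $G$ is \emph{$uv$-rigid} if $r_{uv}(G)=2|V|-2$.

\section{Mixed frameworks}\label{sec:mixed}

A \emph{mixed graph} is a loopless multigraph whose edges are divided into \emph{bars} and \emph{links}, such that no two bars are parallel. Degrees and sparsity count edges of both kinds. A realisation, still denoted by $p$, places the vertices on $\Y$ and also assigns to each link an arbitrary direction in $\RR^2$ at one end, and the opposite direction at the other. Bars get their directions from $\delta$ as before, and $R(G,p)$ and its flexes are defined from the directions in the same way. In a \emph{generic $uv$-coincident} realisation we require, in addition, that the coordinates of the link directions (one vector for each link) are algebraically independent over the field generated by $K$ and the vertex positions.

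Say that three points of $\Y$ are in \emph{general position} if their projections to the plane $z=0$ are not collinear and are pairwise linearly independent. Let $(G,p)$ be a generic $uv$-coincident mixed framework with no bar $uv$. A product of cylinders and affine spaces is irreducible. Hence a polynomial over $K$ which vanishes at $p$ vanishes at all $uv$-coincident realisations that keep each vertex on its cylinder. This has the following standard consequences.

\begin{itemize}
\item[(G1)] None of these realisations has a rigidity matrix of larger rank than $R(G,p)$.
\item[(G2)] The directions of the edges at a vertex $w$ are nonzero and pairwise linearly independent, except that two bars $wu,wv$ have the same direction.
\item[(G3)] Any set of at most three of the points $p(a)$, $a\in V-u$, is contained in a triple of points of $\Y$ in general position.
\end{itemize}

The next lemma is the only calculation we need.

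\begin{lemma}\label{lem:det}
Let $C$ be one of the cylinders of $\Y$, let $q_1,\dots,q_k\in\Y$ and let $m_1,\dots,m_k\in\RR^2$. Suppose that either\\
(a) $k=2$ and $q_1=q_2$, or\\
(b) $k=3$ and $q_1,q_2,q_3$ are in general position.\\
If the $k$ vectors $\big(\delta(\xi,q_i),\ \delta(\xi,q_i)\cdot m_i\big)\in\RR^3$ are linearly dependent for every $\xi\in C$, then $m_1=\dots=m_k$.
\end{lemma}

\begin{pf}
Write $\xi=(x,y,t)$, $q_i=(x_i,y_i,z_i)$, $m_i=(\alpha_i,\beta_i)$ and $s_i=x_iy-xy_i$. Then $\delta(\xi,q_i)=(s_i,t-z_i)$, where $(x,y)$ ranges over a circle and $t$ ranges independently over $\RR$.

(a) Dependence gives $\delta(\xi,q_1)\cdot(m_1-m_2)=0$ for all $\xi$. The vectors $(s_1,t-z_1)$ span $\RR^2$, so $m_1=m_2$.

(b) The $3\times3$ determinant with rows
\[
\big(s_i,\quad t-z_i,\quad \alpha_is_i+\beta_i(t-z_i)\big),\qquad i=1,2,3,
\]
vanishes for all $\xi$. Its coefficient of $t^2$ is $\det(s,\one,\beta)$, where $s=(s_i)$, $\beta=(\beta_i)$ and $\one$ is the all-ones column. As $(x,y)$ varies, the span of the vectors $s$ contains the columns $(x_i)$ and $(y_i)$. Together with $\one$ these span $\RR^3$, since the projections of the $q_i$ are not collinear. So $\det(\,\cdot\,,\one,\beta)$ is the zero functional, and $\beta_1=\beta_2=\beta_3$.

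Subtracting $\beta_1$ times the second column now turns the third column into $(\alpha_is_i)$. Choose $(x,y)$ to be a multiple of $(x_3,y_3)$, so that $s_3=0$ and $s_1s_2\neq0$. The coefficient of $t$ in the determinant is then $s_1s_2(\alpha_1-\alpha_2)$. Hence $\alpha_1=\alpha_2$, and by symmetry $\alpha_2=\alpha_3$.
\end{pf}

We say that a flex $m$ is \emph{separating} if $m(u)\neq m(v)$.

\begin{theorem}\label{thm:key}
Let $G$ be a sparse mixed graph with no bar $uv$, and let $p$ be a generic $uv$-coincident realisation of $G$. If $(G,p)$ has a separating flex, then the rows of $R(G,p)$ are linearly independent.
\end{theorem}

\begin{pf}
Take a counterexample with as few edges as possible. The hypotheses survive the deletion of edges, so the rows of $R(G,p)$ satisfy a linear relation in which every coefficient is nonzero. Reading this relation in the columns of a vertex $w$ gives such a relation between the directions at $w$. By (G2), a non-isolated vertex $w$ of degree at most three is therefore of one of two types:
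\begin{itemize}
\item[(a)] $w$ has degree two and its edges are bars $wu$ and $wv$;
\item[(b)] $w$ has degree three and is not joined by bars to both $u$ and $v$.
\end{itemize}
By sparsity, the sum of $4-\deg w$ over the non-isolated vertices is at least $4$. Neither $u$ nor $v$ has type (a), so each contributes at most $1$. Hence some vertex $w\notin\{u,v\}$ has type (a) or (b). Let its edges be $e_i=wa_i$ for $1\leq i\leq k$, where the $a_i$ need not be distinct, and put $G'=G-w$. The rows of $R(G',p)$ are independent by minimality.

\smallskip\noindent
\textbf{Claim.} \emph{Every flex $m$ of $(G',p)$ satisfies $m(a_1)=\dots=m(a_k)$.}

\smallskip
Put $q_i=p(a_i)$ if $e_i$ is a bar. In type (a) this gives $q_1=q_2$. In type (b), use (G3) to choose points $q_i$ for the links $e_i$ so that $q_1,q_2,q_3$ are in general position. Now move $w$ to any point $\xi$ of its cylinder, and reset the directions of the links at $w$, so that each $e_i$ has direction $\delta_i=\delta(\xi,q_i)$ at $w$. By (G1) the rows of the new matrix still satisfy a nontrivial linear relation. Its coefficients $\lambda_1,\dots,\lambda_k$ on $e_1,\dots,e_k$ are not all zero, since the other rows are unchanged and independent. Reading the relation in the columns of $w$, and then applying it to $m$ extended by $m(w)=0$, we obtain
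\[
\sum_{i=1}^k\lambda_i\delta_i=0\qquad\text{and}\qquad\sum_{i=1}^k\lambda_i\,\delta_i\cdot m(a_i)=0.
\]
So the vectors $(\delta_i,\ \delta_i\cdot m(a_i))$ are dependent for every $\xi$, and Lemma \ref{lem:det} proves the claim.

\smallskip
The separating flex of $(G,p)$ restricts to one of $(G',p)$, so the claim rules out type (a). Thus $k=3$. No tight set $X$ of $G'$ contains $a_1,a_2,a_3$, since $X+w$ would violate sparsity in $G$. As intersecting tight sets have a tight union, there is $j\in\{2,3\}$ such that no tight set of $G'$ contains both $a_1$ and $a_j$. Singletons are tight, so $a_1\neq a_j$.

Add to $G'$ a link $a_1a_j$ with a generic direction. The resulting mixed graph is sparse and has no bar $uv$. By the claim, its framework has exactly the same flexes as $(G',p)$. So it has a separating flex, and the new row lies in the span of the others. This is a counterexample with fewer edges than $G$, a contradiction.
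\end{pf}

The Laman-type theorem of \cite{NOP} is a special case.

\begin{cor}\label{cor:generic}
If $(G,p)$ is a generic framework on $\Y$, then $\rank R(G,p)=r(G)$.
\end{cor}

\begin{pf}
By (\ref{eq:maxwell}) it suffices to show that the rows are independent when $G$ is sparse. Choose a vertex $v$ and add an isolated vertex $u$ at $p(v)$. Moving $u$ alone is a separating flex, so Theorem \ref{thm:key} applies.
\end{pf}

\section{Characterisations of coincident rigidity}\label{sec:char}

From now on all graphs are simple and all edges are bars.

\subsection{Deletion and contraction}

\begin{theorem}\label{thm:rank}
If $u,v$ are distinct vertices of a graph $G=(V,E)$, then
\[
r_{uv}(G)=\min\{r(G-uv),\ r(G/uv)+2\}.
\]
\end{theorem}

\begin{pf}
Let $p$ be a generic $uv$-coincident realisation. An edge $uv$ gives a zero row, so we may assume that $uv\notin E$. Then $r_{uv}(G)\leq r(G)$ by (\ref{eq:maxwell}).

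The flexes with $m(u)=m(v)$ are precisely the flexes of the generic realisation of $G/uv$ induced by $p$. By Corollary \ref{cor:generic} they form a space of dimension $2(|V|-1)-r(G/uv)$. Hence $r_{uv}(G)\leq r(G/uv)+2$, with equality if there is no separating flex.

If there is a separating flex, then it is also a flex of a sparse spanning subgraph with $r(G)$ edges. The rows of this subgraph are independent by Theorem \ref{thm:key}, so $r_{uv}(G)=r(G)$. In either case one of the two upper bounds is attained.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:rank}, $G$ is $uv$-rigid if and only if $r(G-uv)=2|V|-2$ and $r(G/uv)=2(|V|-1)-2$. When $|V|\geq5$, Theorem \ref{thm:inf} and Corollary \ref{cor:generic} show that these equations say that $G-uv$ and $G/uv$ are rigid. When $|V|\leq4$, the graph $G-uv$ is not complete and has fewer than $2|V|-2$ edges, so $G$ is not $uv$-rigid and $G-uv$ is not rigid.
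\end{pf}

\subsection{The count matroid}

The count from which \cite{JKN} derives Theorem \ref{thm:main} can now be recovered from the rank formula. A nonempty family $\cH=\{H_1,\dots,H_k\}$ of subsets of $V$ is \emph{$uv$-compatible} if each $H_j$ properly contains $\{u,v\}$. Put $\val(H_j)=3$ if $|H_j|=3$ and $\val(H_j)=2|H_j|-2$ otherwise, and let
\[
\val(\cH)=2+\sum_{j=1}^k\big(\val(H_j)-2\big).
\]
Let $i_G(\cH)$ be the number of edges induced by at least one $H_j$. The graph $G$ is \emph{$uv$-sparse} if it is sparse, $uv\notin E$, and $i_G(\cH)\leq\val(\cH)$ for every $uv$-compatible family $\cH$. For simple graphs this is the definition in \cite{JKN}.

\begin{theorem}\label{thm:count}
Let $u,v$ be distinct vertices of a graph $G=(V,E)$. Then $r_{uv}(G)=|E|$ if and only if $G$ is $uv$-sparse. In particular, the edge sets of the $uv$-sparse subgraphs of $G$ are the independent sets of a matroid.
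\end{theorem}

\begin{pf}
Both conditions imply that $G$ is sparse and $uv\notin E$, so we assume this.

Suppose that $r_{uv}(G)=|E|$. Let $\cH$ be $uv$-compatible and let $J$ be the subgraph formed by the edges it induces. The image of $H_j$ in $G/uv$ has $|H_j|-1$ vertices, so it induces at most $\val(H_j)-2$ edges of any sparse simple graph. Theorem \ref{thm:rank} gives $i_G(\cH)=r_{uv}(J)\leq r(J/uv)+2\leq\val(\cH)$.

Suppose instead that $r_{uv}(G)<|E|$. As $r(G)=|E|$, Theorem \ref{thm:rank} gives $|E|\geq r(G/uv)+3$. Let $B$ be a sparse spanning subgraph of $G/uv$ with $r(G/uv)$ edges. Its maximal tight sets are disjoint, and since $B$ is simple, those which are not singletons have at least four vertices. Let $X_1,\dots,X_l$ consist of these non-singleton sets, together with the pairs of ends of those edges of $B$ which none of them induces. Each edge of $B$ is induced by exactly one $X_j$. By the maximality of $B$, each edge of $G/uv$ is induced by some $X_j$.

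Let $X_1,\dots,X_k$ be the sets which contain the contracted vertex. Replace that vertex by $u$ and $v$ to obtain $\cH=\{H_1,\dots,H_k\}$. For $j\leq k$ we have $i_B(X_j)=\val(H_j)-2$. For $j>k$ we have $i_G(X_j)\leq i_B(X_j)$, because $G$ is simple and sparse. Hence
\[
i_G(\cH)\geq|E|-\sum_{j>k}i_B(X_j)\geq3+\sum_{j\leq k}\big(\val(H_j)-2\big).
\]
It follows that $\cH$ is nonempty and $i_G(\cH)>\val(\cH)$, so $G$ is not $uv$-sparse.
\end{pf}

\section{Concluding remarks}\label{sec:remarks}

The same argument gives the planar theorem of \cite{FJK}, and there links are not needed. Take $\delta(q,q')=q-q'$, and replace sparsity by the condition that $i_G(X)\leq2|X|-3$ whenever $|X|\geq2$. The proof of Theorem \ref{thm:key} produces $w$ and excludes type (a) as before. In type (b), taking $\xi$ to be the midpoint of $p(a_i)$ and $p(a_j)$ shows that every flex of $G'$ is a flex of $G'+a_ia_j$, for each pair $i\neq j$. By the standard reduction lemma for vertices of degree three \cite{La,JJ}, one of these pairs is a non-edge whose addition to $G'$ preserves the count. This pair is not $uv$, so we again have a smaller counterexample. The proofs of Corollary \ref{cor:generic} and Theorem \ref{thm:rank} then carry over.

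Our method does not settle the question raised in \cite{JKN} for surfaces with a one-dimensional isometry group. The relevant count there is $2|X|-1$, so the degree sum in the proof of Theorem \ref{thm:key} is only guaranteed to be at least $2$, and $u$ and $v$ may account for all of it. This is the obstacle already identified in \cite{JKN}.

\begin{thebibliography}{99}

\bibitem{Cr} J. Cruickshank, Vertex splitting, global rigidity and nondegenerate equilibrium stresses, arXiv:2611.10919 (2026).

\bibitem{DHN} S. Dewar, J. Hewetson and A. Nixon, Coincident-point rigidity in normed planes, Ars Math. Contemp. 24 (2024), \#P1.10.

\bibitem{FJK} Z. Fekete, T. Jord\'an and V. E. Kaszanitzky, Rigid two-dimensional frameworks with two coincident points, Graphs Combin. 31 (2015), 585--599.

\bibitem{GJ} H. Guler and B. Jackson, Coincident rigidity of 2-dimensional frameworks, arXiv:2106.06767 (2021).

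\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, J. Combin. Theory Ser. B 94 (2005), 1--29.

\bibitem{JKN} B. Jackson, V. E. Kaszanitzky and A. Nixon, Rigid cylindrical frameworks with two coincident points, Graphs Combin. 35 (2019); arXiv:1607.02039.

\bibitem{La} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970), 331--340.

\bibitem{NOP} A. Nixon, J. C. Owen and S. C. Power, Rigidity of frameworks supported on surfaces, SIAM J. Discrete Math. 26 (2012), 1733--1757.

\bibitem{NP} A. Nixon and S. C. Power, Double-distance frameworks and mixed sparsity graphs, arXiv:1709.06349 (2017).

\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, Z. Angew. Math. Mech. 7 (1927), 58--72.

\bibitem{Tay} T.-S. Tay, Henneberg's method for bar and body frameworks, Structural Topology 17 (1991), 53--58.

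\bibitem{Wh} W. Whiteley, The union of matroids and the rigidity of frameworks, SIAM J. Discrete Math. 1 (1988), 237--255.

\end{thebibliography}

\end{document}
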